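\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\DFVS}{\textsc{DFVS}}
\newcommand{\DFAS}{\textsc{DFAS}}

\title{Directed Feedback Vertex Set parameterized by treewidth\\ on minor-free digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider \textsc{Directed Feedback Vertex Set} on digraphs whose underlying graph has treewidth $t$. Bonamy, Kowalik, Nederlof, Pilipczuk, Soca\l a, and Wrochna solved this problem in time $2^{\Oh(t\log t)}\cdot n^{\Oh(1)}$ in general, and in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$ on planar digraphs. We prove that it can be solved in time $2^{\Oh(t\log h)}\cdot n^{\Oh(1)}$ on digraphs with no $K_h$ minor, where the hidden constants are absolute. This contains both bounds, and extends the single-exponential one to every proper minor-closed class. We also give a reduction showing that the exponent $t\log h$ is optimal up to a constant factor, unless the Primal Pathwidth Strong Exponential Time Hypothesis fails.
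\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{directed feedback vertex set} of a digraph $G$ is a set of vertices that meets every directed cycle, and \textsc{Directed Feedback Vertex Set} (\DFVS) asks for such a set of minimum size. In \textsc{Directed Feedback Arc Set} (\DFAS) the cycles are to be met by arcs. Chen et al.~\cite{Chen} proved that both problems are fixed-parameter tractable in the solution size $k$, with running time $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$.

More is known for planar digraphs. There \DFAS{} is solvable in polynomial time through the Lucchesi--Younger theorem~\cite{LY}, while \DFVS{} is NP-hard. Recently, Lokshtanov, Saurabh, and Xue~\cite{LSX} solved planar \DFVS{} in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$, and Sheng and Xiao~\cite{SX} gave a polynomial kernel for it.

The parameterization by the treewidth $t$ of the underlying undirected graph was studied by Bonamy et al.~\cite{Bonamy}. They gave an algorithm with running time $2^{\Oh(t\log t)}\cdot n^{\Oh(1)}$, which considers all orderings of every bag, and a matching lower bound under the Exponential Time Hypothesis (ETH). For planar digraphs they obtained running time $2^{\Oh(t)}\cdot n^{\Oh(1)}$. This algorithm needs the embedding twice: it runs on a sphere-cut decomposition~\cite{DPBF,ST}, and its analysis uses the fact that two paths in a disk with interleaved endpoints must meet.

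It is natural to ask whether excluding a minor is already enough. Dorn, Fomin, and Thilikos~\cite{DFT} and Ru\'e, Sau, and Thilikos~\cite{RST} used the Graph Minor Structure Theorem to design single-exponential dynamic programming on minor-free graphs. Their methods count the ways in which disjoint paths or disjoint connected subgraphs can attach to a separator. A partial solution to \DFVS{} leaves behind an arbitrary acyclic digraph, whose paths overlap, so it is not of this form. As far as we know, the general bound $2^{\Oh(t\log t)}\cdot n^{\Oh(1)}$ has remained the best one stated for minor-free digraphs, and even for digraphs of bounded genus.

\subparagraph*{Our contribution.}
We show that excluding a minor is enough, and that the base of the exponent is only polynomial in the size of the excluded minor.

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex digraph whose underlying graph has treewidth $t$ and no $K_h$ minor. Then \DFVS{} and \DFAS{} on $G$, also with nonnegative weights, can be solved deterministically in time
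\[
2^{\Oh(t\log h)}\cdot n^{\Oh(1)}.
\]
The hidden constants are absolute, and the algorithm does not need to be given $h$, $t$, or a decomposition.
\end{theorem}

The case $h=5$ contains the planar theorem of~\cite{Bonamy}. Since a graph of treewidth $t$ has no $K_{t+2}$ minor, the case $h=t+2$ is their theorem for general digraphs. Theorem~\ref{thm:main} improves on the general bound whenever $h=t^{o(1)}$. For example, on digraphs of Euler genus $g$ it gives running time $(g+2)^{\Oh(t)}\cdot n^{\Oh(1)}$. Graphs excluding a fixed minor have treewidth $\Oh(\sqrt n)$~\cite{AST}, so we also obtain a subexponential algorithm.

\begin{corollary}\label{cor:exact}
For every fixed graph $H$, both \DFVS{} and \DFAS{} can be solved on $H$-minor-free digraphs in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$, and in time $2^{\Oh(\sqrt n)}$.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses neither embeddings nor the structure theorem. All it needs is that the minors of $G$ are sparse. It has three ingredients.

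First, we describe partial solutions by minors instead of reachability relations. In a topological ordering, a vertex can be contracted into its latest in-neighbor without creating a backward arc. Hence the part of a solution lying below a separator can be contracted onto the separator. This is a graph version of quantifier elimination by test points; cf.~\cite{LW}.

Second, we replace the nooses of a sphere-cut decomposition by \emph{threads}. A thread is a minor model of a path that visits all vertices of a separator and avoids everything below it. Every graph has a tree decomposition of width $4t+4$ in which all separators have threads. The way we maintain threads comes from proofs of the Excluded Grid Theorem by Diestel et al.~\cite{DJGT} and by Leaf and Seymour~\cite{LS}.

Third, we cut each thread into blocks of $h^{\Oh(1)}$ vertices. Contracting the blocks gives another minor of $G$, and a halving argument, as used by Klazar~\cite{Klazar} for pattern-avoiding matrices, shows that only $2^{\Oh(t)}$ graphs can arise on the blocks. We then need to know the relative order of two vertices only when their blocks are equal or adjacent. This costs $\Oh(\log h)$ bits per vertex on average.

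Our second result explains the factor $\log h$. Recent preprints report that ETH has been refuted (see~\cite{ETHdead,AfterETH}), so we state this result as a reduction that does not depend on any hypothesis.

\begin{theorem}\label{thm:lb}
Suppose we are given a CNF formula $\phi$, a path decomposition of its primal graph of width $p$, and an integer $r\geq1$. In time polynomial in $2^r$ and the size of the input, one can construct a digraph $G$, an integer $k$, and a path decomposition of $G$ of width at most $p/r+\Oh(2^r)$ such that:
\begin{itemize}[nosep]
\item $G$ becomes planar after deleting $2^r-1$ vertices, and hence has no $K_{2^r+4}$ minor;
\item $\phi$ is satisfiable if and only if $G$ has a directed feedback vertex set of size at most $k$, and the same holds for directed feedback arc sets.
\end{itemize}
\end{theorem}

In other words, one unit of width in a $K_h$-minor-free instance can simulate about $\log h$ units of width in a formula. This gives the following conditional bounds under the Primal Pathwidth Strong Exponential Time Hypothesis (pw-SETH) of Lampis~\cite{Lampis}, which we recall in Section~\ref{sec:prelims}.

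\begin{corollary}\label{cor:lb}
Assume pw-SETH. Even if a path decomposition of width $t$ is given, neither \DFVS{} nor \DFAS{} can be solved
\begin{enumerate}[nosep,label=(\roman*)]
\item in time $c^t\cdot n^{\Oh(1)}$ on $K_h$-minor-free digraphs, for any $h\geq 6$ and $1\leq c<2^{\lfloor\log(h-4)\rfloor}$;
\item in time $2^{(1-\varepsilon)t\log t}\cdot n^{\Oh(1)}$ on general digraphs, for any $\varepsilon>0$;
\item in time $2^{o(t\log t)}\cdot n^{\Oh(1)}$ on digraphs of maximum degree $3$.
\end{enumerate}
\end{corollary}

Under this hypothesis, part (i) shows that the optimal base is $h^{\Theta(1)}$. Part (ii) determines the leading constant in the exponent for general digraphs, as the algorithm of~\cite{Bonamy} runs in time $2^{(1+o(1))t\log t}\cdot n^{\Oh(1)}$ on a given decomposition. A tight bound of a similar kind for disjoint paths, under SETH, is due to Byun and Matsubayashi~\cite{BM}. Part (iii) shows that Theorem~\ref{thm:main} does not extend to excluded topological minors.

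\subparagraph*{Organization.}
Section~\ref{sec:prelims} collects notation and the results we cite. Section~\ref{sec:patterns} contains the contraction and counting arguments, and Section~\ref{sec:threads} constructs the decomposition. They are combined in Section~\ref{sec:dp} to prove Theorem~\ref{thm:main}. Theorem~\ref{thm:lb} and Corollary~\ref{cor:lb} are proved in Section~\ref{sec:lb}. We close with open problems in Section~\ref{sec:conclusions}.

\section{Preliminaries}\label{sec:prelims}

\subparagraph*{Notation.}
We write $[m]=\{1,\ldots,m\}$, and logarithms are binary. Digraphs have no loops or parallel arcs, but may have opposite arcs. Edges, connectivity, separations, minors, and treewidth refer to the underlying simple undirected graph. A vertex set is \emph{connected} if it induces a connected subgraph. Weights are nonnegative integers with polynomially many bits.

An \emph{ordering} is a linear order. A \emph{topological ordering} of a digraph $Q$ is an ordering of exactly the set $V(Q)$ in which every arc points forward. We write $\pi|_A$ for the restriction of an ordering $\pi$ to those of its elements that lie in $A$. Two orderings that agree on their common elements always have a common extension.

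\subparagraph*{Sparsity.}
For an integer $d\geq1$, a graph is \emph{$d$-sparse} if each of its simple minors $F$ satisfies $|E(F)|\leq d\,|V(F)|$.

\begin{theorem}[\cite{Kostochka,Thomason}]\label{thm:KT}
Every $K_h$-minor-free graph is $d$-sparse for some $d=\Oh(h\sqrt{\log h})$.
\end{theorem}

\subparagraph*{Separations and tree decompositions.}
A \emph{separation} of a graph is a pair $(L,R)$ of vertex sets that cover all vertices and have no edge between $L\setminus R$ and $R\setminus L$. Its \emph{order} is $|L\cap R|$. The following fact is standard; see~\cite[Section~7.6]{Book}.

\begin{lemma}\label{lem:balanced}
If $T$ is a set of vertices in a graph of treewidth at most $t$, then the graph has a separation $(L,R)$ of order at most $t+1$ with $|T\setminus L|\leq\frac23|T|$ and $|T\setminus R|\leq\frac23|T|$.
\end{lemma}

Tree decompositions are rooted. For a node $x$, we denote its bag by $B_x$, the union of the bags in its subtree by $V_x$, and the intersection of $B_x$ with the bag of its parent by $A_x$. At the root, $A_x=\emptyset$. If $y$ is a child of $x$, then $V_y\cap B_x=A_y$. The sets $V_y\setminus A_y$, over the children $y$ of $x$, partition $V_x\setminus B_x$. Every arc of $G[V_x]$ lies in $G[B_x]$ or in $G[V_y]$ for some child $y$.

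\subparagraph*{Formulas.}
The \emph{primal graph} of a formula in conjunctive normal form joins two variables when they occur in a common clause. The \emph{incidence graph} joins each clause to its variables. We use Lichtenstein's crossover gadget.

\begin{lemma}[\cite{Lichtenstein}]\label{lem:crossover}
There is a CNF formula with at most three literals per clause and with four distinguished variables $\alpha,\beta,\alpha',\beta'$ that has the following properties. Its incidence graph can be drawn in a disk without crossings so that $\alpha,\beta,\alpha',\beta'$ lie on the boundary in this cyclic order. An assignment to these four variables extends to a satisfying assignment if and only if $\alpha=\alpha'$ and $\beta=\beta'$.
\end{lemma}

The hypothesis pw-SETH~\cite{Lampis} asserts that there is no $\varepsilon>0$ for which the satisfiability of a 3-CNF formula $\phi$, given with a path decomposition of its primal graph of width $p$, can be decided in time $(2-\varepsilon)^p\cdot|\phi|^{\Oh(1)}$. It is a weakening of SETH, and we are not aware of a refutation of it. It is used only in Corollary~\ref{cor:lb}.

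\section{Ordering patterns}\label{sec:patterns}

In this section we show how to summarize the constraints that a part of a digraph $G$ imposes on the ordering of its boundary. A \emph{piece} of $G$ is a pair $(U,T)$ with $T\subseteq U\subseteq V(G)$. We think of $T$ as the boundary of $U$. The summaries are acyclic orientations of minors rooted at the boundary.

\begin{definition}
A \emph{trace} of a piece $(U,T)$ is an acyclic digraph $Q$ with $V(Q)\subseteq T$ for which there are pairwise disjoint connected sets $D_v\subseteq U$, for $v\in V(Q)$, such that $D_v\cap T=\{v\}$ for every $v$, and $G$ has an edge between $D_u$ and $D_v$ for every arc $(u,v)$ of $Q$.
\end{definition}

We call the sets $D_v$ \emph{branch sets}. They appear only in the analysis. The directions of the arcs of $G$ play no role in this definition.

We first show how to remove a vertex from a trace. For an arc $(u,v)$ of a digraph $Q$, let $Q/(u,v)$ be the digraph on $V(Q)\setminus\{v\}$ obtained by replacing $v$ with $u$ in every arc and discarding loops and duplicates.

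\begin{lemma}\label{lem:one}
Let $Q$ be an acyclic digraph, let $v\in V(Q)$, and let $\sigma$ be an ordering of $V(Q)\setminus\{v\}$. If $v$ has no in-neighbor, then $\sigma$ extends to a topological ordering of $Q$ if and only if it is a topological ordering of $Q-v$. Otherwise, $\sigma$ extends to a topological ordering of $Q$ if and only if it is a topological ordering of $Q/(u,v)$ for some in-neighbor $u$ of $v$.
\end{lemma}
\begin{proof}
If $v$ has no in-neighbor, it can be placed first, and the claim follows. So suppose it has one.

Let $\pi$ be a topological ordering of $Q$ extending $\sigma$, and let $u$ be the in-neighbor of $v$ that comes last in $\pi$. All other in-neighbors of $v$ precede $u$. All out-neighbors of $v$ follow $v$, and hence follow $u$. Thus every arc of $Q/(u,v)$ points forward in $\sigma$.

Conversely, let $\sigma$ be a topological ordering of $Q/(u,v)$, and insert $v$ immediately after $u$. Every in-neighbor of $v$ equals $u$ or precedes $u$. An out-neighbor $z$ of $v$ differs from $u$, because $Q$ is acyclic. Hence $(u,z)$ is an arc of $Q/(u,v)$, and $z$ follows both $u$ and $v$. The arcs not incident to $v$ belong to $Q/(u,v)$, so they point forward as well.
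\end{proof}

Removing many vertices in an arbitrary order could branch too much. It suffices to always remove a vertex of smallest in-degree.

\begin{lemma}\label{lem:many}
Let $G$ be $d$-sparse, let $T\subseteq B\subseteq U\subseteq V(G)$, and let $b=|B|$. Given a trace $Q$ of $(U,B)$, one can compute in time $(3d)^b\cdot n^{\Oh(1)}$ a family of at most $(3d)^b$ traces of $(U,T)$, each with vertex set $V(Q)\cap T$, with the following property. An ordering of $V(Q)\cap T$ extends to a topological ordering of $Q$ if and only if it is a topological ordering of some member of the family.
\end{lemma}
\begin{proof}
We branch, starting from $Q$. If the current digraph has a directed cycle, we discard it. If it is acyclic and has no vertex outside $T$, we output it. Otherwise we choose a vertex $v$ of minimum in-degree among its vertices outside $T$, and recurse on the digraphs listed for $v$ in Lemma~\ref{lem:one}. A discarded digraph has no topological ordering, so the claimed equivalence follows from that lemma by induction.

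When $v$ is contracted into $u$, replace $D_u$ by $D_u\cup D_v$, which is connected because $(u,v)$ is an arc. When $v$ is deleted, drop $D_v$. This shows that the underlying graph of every digraph encountered is a minor of $G$. At all times, the branch set of a vertex outside $T$ is disjoint from $T$, and the branch set of a vertex $u\in T$ meets $T$ only in $u$. Hence the outputs are traces of $(U,T)$.

Every acyclic digraph encountered has at most $db$ arcs. If it has $j\geq 1$ vertices outside $T$, then the chosen vertex has in-degree at most $db/j$. Since $db/j\geq1$, we create at most $db/j$ branches. Writing $s=|V(Q)\setminus T|\leq b$, each level of the recursion therefore has at most
\[
\prod_{j=1}^{s}\frac{db}{j}=d^s\cdot\frac{b^s}{s!}\leq d^b e^b\leq(3d)^b
\]
calls.
\end{proof}

Sparsity alone does not limit the number of traces sufficiently: there are already $m!$ directed Hamiltonian paths on $m$ labeled vertices. We need additional structure outside the piece.

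\begin{definition}
A \emph{thread} of a piece $(U,T)$ is a sequence $C_1,\ldots,C_m$ of pairwise disjoint connected subsets of $V(G)$ such that $G$ has an edge between $C_i$ and $C_{i+1}$ for each $i<m$, each $C_i$ meets $U$ in exactly one vertex $v_i$, and $T=\{v_1,\ldots,v_m\}$. The empty sequence is a thread of $(U,\emptyset)$.
\end{definition}

A thread lets us add the path $v_1v_2\cdots v_m$ to any trace and still have a minor of $G$. The next lemma shows that few graphs stay sparse when a prescribed Hamiltonian path is added. The proof is the halving argument of Klazar~\cite{Klazar}.

\begin{lemma}\label{lem:count}
For $\ell\geq1$, there are at most $2^{9d(\ell-1)}$ graphs $\Gamma$ on the vertex set $[\ell]$ such that the union of $\Gamma$ with the path $1,2,\ldots,\ell$ is $d$-sparse.
\end{lemma}
\begin{proof}
Let $f(\ell)$ be the number of such graphs, so $f(1)=1$. Take such a graph $\Gamma$ with $\ell\geq2$. Identify $2i-1$ with $2i$ for each $i\leq\lfloor\ell/2\rfloor$, discard loops and duplicates, and number the resulting vertices in their natural order. This gives a graph $\Gamma'$ on $[\lceil\ell/2\rceil]$. Each identification contracts an edge of the path, so $\Gamma'$ is counted by $f(\lceil\ell/2\rceil)$. In particular, it has at most $d\lceil\ell/2\rceil\leq2d\lfloor\ell/2\rfloor$ edges.

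We can recover $\Gamma$ from $\Gamma'$ using four bits for every edge of $\Gamma'$ and one bit for every identified pair. Hence $f(\ell)\leq2^{9d\lfloor\ell/2\rfloor}f(\lceil\ell/2\rceil)$, and the bound follows by induction.
\end{proof}

Applied to the traces themselves, this lemma would give a base exponential in $d$. To obtain a polynomial base, we apply it after grouping the boundary vertices.

Fix an integer $d\geq1$ and a piece $(U,T)$ with a thread, and let $v_1,\ldots,v_m$ be the vertices of $T$ in the order of the thread. Cut this sequence into $\ell=\lceil m/d\rceil$ consecutive \emph{blocks} of $d$ vertices each, the last one possibly shorter. The \emph{block graph} $\Gamma(Q)$ of a trace $Q$ has vertex set $[\ell]$, and distinct $i,j$ are adjacent if $Q$ has an arc between the $i$th and the $j$th block, in either direction. Let $\Gamma^+(Q)$ be the graph on $T$ in which two distinct vertices are adjacent if their blocks are equal or adjacent in $\Gamma(Q)$.

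\begin{definition}
A \emph{pattern} of a trace $Q$ is an acyclic orientation of the induced subgraph $\Gamma^+(Q)[V(Q)]$ that contains all arcs of $Q$.
\end{definition}

\begin{lemma}\label{lem:cover}
An ordering is a topological ordering of a trace $Q$ if and only if it is a topological ordering of some pattern of $Q$.
\end{lemma}
\begin{proof}
Every pattern of $Q$ has the same vertex set as $Q$ and contains its arcs, which gives one implication. For the other, orient the edges of $\Gamma^+(Q)[V(Q)]$ according to the given topological ordering of $Q$. The result is a pattern of $Q$.
\end{proof}

We can now bound the number of states of our algorithm.

\begin{theorem}\label{thm:patterns}
Let $G$ be $d$-sparse, and let $(U,T)$ be a piece with a fixed thread and with $|T|=m$. All traces of $(U,T)$ together have at most $(2^{13}d^2)^m$ different patterns. The patterns of a given trace can be listed in time $(5d^2)^m\cdot n^{\Oh(1)}$.
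\end{theorem}
\begin{proof}
The case $m=0$ is trivial, so let $m\geq1$. Note that $d(\ell-1)<m$.

Let $Q$ be a trace with branch sets $D_v$, and let $C_1,\ldots,C_m$ be the thread. Put $E_i=C_i\cup D_{v_i}$ if $v_i\in V(Q)$, and $E_i=C_i$ otherwise. Each $E_i$ is connected. These sets are pairwise disjoint, because $C_j\cap U=\{v_j\}$, while $D_{v_i}\subseteq U$ and $D_{v_i}\cap T=\{v_i\}$. For every block, take the union of the sets $E_i$ over its vertices $v_i$. These unions are connected and disjoint, and they show that $\Gamma(Q)$ together with the path $1,\ldots,\ell$ is a minor of $G$. By Lemma~\ref{lem:count}, there are at most $2^{9d(\ell-1)}\leq2^{9m}$ possible block graphs.

The block graph has no edges if $\ell=1$, and has at most $d\ell\leq2d(\ell-1)<2m$ edges otherwise. Each of them gives at most $d^2$ edges of $\Gamma^+(Q)$. Therefore the degrees in $\Gamma^+(Q)$ satisfy
\[
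\sum_{v\in T}(\deg(v)+1)\leq dm+2\cdot d^2\cdot2m\leq5d^2m.
\]
By the AM--GM inequality, $\prod_{v\in T}(\deg(v)+1)\leq(5d^2)^m$. This bounds the number of candidates for the out-degree sequence of an orientation of $\Gamma^+(Q)[V(Q)]$.

It is known that an acyclic orientation of a graph is determined by its out-degrees (cf.~\cite{MT}). Indeed, some vertex has out-degree $0$, and all its edges must point towards it. We remove this vertex, decrease the out-degrees of its neighbors by one, and repeat. Running this procedure on every candidate sequence, and keeping the orientations that contain $Q$, lists the patterns of $Q$ in the claimed time.

Finally, a pattern is determined by its vertex set, the block graph, and the out-degrees. So there are at most $2^m\cdot2^{9m}\cdot(5d^2)^m\leq(2^{13}d^2)^m$ patterns in total.
\end{proof}

\section{Threaded decompositions}\label{sec:threads}

A tree decomposition is \emph{threaded} if every node $x$ has at most two children and is equipped with a thread of the piece $(V_x,A_x)$. In this section we construct such a decomposition of an arbitrary graph. We follow the usual top-down approximation of treewidth~\cite[Section~7.6]{Book}, and carry the thread along disjoint paths as in~\cite{DJGT,LS}.

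For a piece $(U,T)$, call a separation $(L,R)$ of $G[U]$ \emph{reducing} if $|L\cap R|<\min(|T\cap L|,|T\cap R|)$.

\begin{lemma}\label{lem:split}
Let $(U,T)$ be a piece with a given thread, and let $(L,R)$ be a reducing separation of minimum order. Put $S=L\cap R$, $T_L=(T\cap L)\cup S$, and $T_R=(T\cap R)\cup S$. Then $|T_L|,|T_R|<|T|$, and threads of $(L,T_L)$ and $(R,T_R)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
By symmetry, we consider only $(L,T_L)$. We have $|T_L|=|T\setminus R|+|S|<|T\setminus R|+|T\cap R|=|T|$.

We claim that $G[R]$ contains $|S|$ vertex-disjoint undirected paths from $S$ to $T\cap R$, where trivial paths are allowed. If not, then by Menger's theorem $G[R]$ has a separation $(R_1,R_2)$ of order less than $|S|$ with $S\subseteq R_1$ and $T\cap R\subseteq R_2$. Then $(L\cup R_1,R_2)$ is a separation of $G[U]$ of the same order, since $L\cap R_2\subseteq S\subseteq R_1$. Its sides contain $T\cap L$ and $T\cap R$, respectively, so it is reducing. This contradicts the choice of $(L,R)$.

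Let $P_s$ be the path starting at $s\in S$, shortened so that it meets $T$ only in its last vertex. As the paths are disjoint, $s$ is the only vertex of $P_s$ in $S$, and hence the only one in $L$. In particular, if $s\notin T$, then $P_s$ ends in $T\setminus L$.

For each $s\in S\setminus T$, add the vertices of $P_s$ to the set of the thread that contains the last vertex of $P_s$. The sets stay connected. They also stay disjoint, because the thread meets $U$ only in $T$. Now every set meets $L$ in at most one vertex, and their union meets $L$ exactly in $T_L$, which is nonempty. As long as some set is disjoint from $L$, merge it with a neighboring set of the sequence. The result is a thread of $(L,T_L)$.
\end{proof}

\begin{theorem}\label{thm:threaded}
Given an $n$-vertex graph $G$ of treewidth $t$, one can compute in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$ a threaded tree decomposition of $G$ with width at most $4t+4$ and with $\Oh(n^2)$ nodes.
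\end{theorem}
\begin{proof}
Assume first that $t$ is known, and let $K=3t+4$. We describe a recursive procedure. It receives a piece $(U,T)$ with $|T|=m\leq K$ and a thread $C_1,\ldots,C_m$, and returns a tree decomposition of $G[U]$ whose root bag $B$ contains $T$. The first call is on $(V(G),\emptyset)$. We apply the first applicable rule below, and attach the results of the recursive calls as children of the root.
\begin{enumerate}[nosep]
\item If $U=T$, return the single bag $B=T$.
\item If $m=K$, find a reducing separation $(L,R)$ of minimum order. Put $B=T\cup(L\cap R)$, and recurse on $(L,T_L)$ and $(R,T_R)$ with the threads from Lemma~\ref{lem:split}.
\item If $m\geq1$ and $v_m$ has no neighbor in $U\setminus T$, put $B=T$. Recurse on $(U\setminus\{v_m\},T\setminus\{v_m\})$ with the thread $C_1,\ldots,C_{m-1}$.
\item Otherwise, choose $u\in U\setminus T$, adjacent to $v_m$ if $m\geq1$. Put $B=T\cup\{u\}$, and recurse on $(U,B)$ with the thread $C_1,\ldots,C_m,\{u\}$.
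\end{enumerate}

Consider rule 2. By Lemma~\ref{lem:balanced}, $G[U]$ has a separation of order at most $t+1$ in which each side misses at most $\lfloor2K/3\rfloor=2t+2$ vertices of $T$. Each side then contains at least $t+2$ vertices of $T$, so this separation is reducing. Hence $(L,R)$ exists and $|B|\leq K+t+1=4t+5$. To find $(L,R)$, we try all $3^K$ pairs $(T_1,T_2)$ with $T_1\cup T_2=T$. For each pair we use a flow computation to find a minimum-order separation with $T_1$ in the first side and $T_2$ in the second. Among the results that are reducing, we take one of least order. This is correct because the pair $(T\cap L,T\cap R)$ of an optimal separation yields a reducing separation of no larger order.

In every rule, each child piece $(U',T')$ satisfies $U'\cap B=T'$. Moreover, $B$ and the sets $U'$ together cover all vertices and edges of $G[U]$, and the sets $U'$ of two children intersect only inside $B$. By induction, the output is a tree decomposition, and $(V_x,A_x)$ is the piece for which the node $x$ was created. So the decomposition is threaded.

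The quantity $|U|+|U\setminus T|$ decreases in every recursive call. For rule 2, this holds because both sides of a reducing separation are proper subsets of $U$. Hence the depth is at most $2n$. The sets $U'\setminus T'$ of the children are disjoint subsets of $U\setminus T$, and $U\setminus T$ is nonempty at every internal node. So each level has at most $n$ internal nodes, and there are $\Oh(n^2)$ nodes in total.

If the treewidth is not known, we try $t=0,1,2,\ldots$, and abandon an attempt when rule 2 finds no reducing separation of order at most $t+1$.
\end{proof}

\section{Dynamic programming on minor-free digraphs}\label{sec:dp}

In this section we prove Theorem~\ref{thm:main}. Let $G$ be a $d$-sparse digraph of treewidth $t\geq1$ with vertex weights $w$. For now we assume that $d$ is known, and we solve \DFVS{} in time $(2d)^{\Oh(t)}\cdot n^{\Oh(1)}$. We begin by computing the decomposition of Theorem~\ref{thm:threaded}, whose bags have size at most $b=4t+5$.

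\subparagraph*{The table.}
We use the same table as the algorithm for general digraphs in~\cite{Bonamy}, but store it in compressed form. Let $x$ be a node and let $\sigma$ be an ordering of a set $W\subseteq A_x$. Define $\Val_x[\sigma]$ as the minimum weight of a set $Y\subseteq V_x\setminus A_x$ such that $G[V_x]-(Y\cup(A_x\setminus W))$ has a topological ordering extending $\sigma$. A minimum over the empty set is $\infty$. At the root, the value of the empty ordering is the optimum.

With $y$ ranging over the children of $x$, we have
\begin{equation}\label{eq:rec}
\Val_x[\sigma]=\min_{W',\,\pi}\Big(w\big(B_x\setminus(A_x\cup W')\big)+\sum_y\Val_y[\pi|_{A_y}]\Big),
\end{equation}
where $W'$ ranges over the subsets of $B_x$ with $W'\cap A_x=W$, and $\pi$ ranges over the topological orderings of $G[W']$ that extend $\sigma$.

To verify this, recall that $V_x\setminus A_x$ is the disjoint union of $B_x\setminus A_x$ and the sets $V_y\setminus A_y$. A solution for $\Val_x[\sigma]$ and its topological ordering restrict to a pair $W',\pi$ and to solutions at the children, with the same total weight. Conversely, take $W',\pi$ and solutions at the children. The topological ordering for a child $y$ agrees with $\pi$ on $W'\cap A_y$, and its other elements occur neither in $B_x$ nor below the other child. So all these orderings have a common extension. Every surviving arc lies in $G[W']$ or in some $G[V_y]$, and therefore points forward in this extension.

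\subparagraph*{Records.}
A \emph{record} at $x$ is a pair $(Q,c)$, where $Q$ is a trace of $(V_x,A_x)$ and $c$ is a number, called the \emph{cost}. A list $\Ll$ of records \emph{represents} $x$ if for every ordering $\sigma$ of a subset of $A_x$,
\begin{equation}\label{eq:rep}
\Val_x[\sigma]=\min\{c\ \colon\ (Q,c)\in\Ll\text{ and }\sigma\text{ is a topological ordering of }Q\}.
\end{equation}
Proceeding bottom-up, we compute for each node $x$ a list $\Ll_x$ that represents $x$ and has at most $(2^{13}d^2)^b$ records. This takes three steps, which also cover the case when $x$ is a leaf.

\subparagraph*{Step 1: combining the children.}
For every $W'\subseteq B_x$ and every choice of one record $(Q_y,c_y)\in\Ll_y$ with $V(Q_y)=W'\cap A_y$ for each child $y$, we form the pair
\[
Q=G[W']\cup\bigcup_yQ_y,\qquad c=w\big(B_x\setminus(A_x\cup W')\big)+\sum_yc_y.
\]
We discard it if $Q$ has a directed cycle.

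Each remaining $Q$ is a trace of $(V_x,B_x)$. Indeed, as the branch set of $v\in W'$ take $\{v\}$ together with the branch sets of $v$ in those $Q_y$ that contain it. Apart from $v$, a branch set of $v$ in $Q_y$ lies in $V_y\setminus A_y$. Hence the new branch sets are connected and disjoint, and each meets $B_x$ in one vertex.

An ordering $\pi$ of $W'$ is a topological ordering of $Q$ exactly when it is one of $G[W']$ and each $\pi|_{A_y}$ is one of $Q_y$. By \eqref{eq:rec}, and by \eqref{eq:rep} for the children, $\Val_x[\sigma]$ is therefore the least cost of a pair $(Q,c)$ such that $V(Q)\cap A_x=W$ and $\sigma$ extends to a topological ordering of $Q$.

\subparagraph*{Step 2: removing vertices.}
For every pair $(Q,c)$, we apply Lemma~\ref{lem:many} with $U=V_x$, $B=B_x$, and $T=A_x$. We create a record $(Q',c)$ for each member $Q'$ of the resulting family. By that lemma and the previous paragraph, the list $\Ll'$ of all these records represents $x$.

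\subparagraph*{Step 3: pruning.}
Using the thread of $(V_x,A_x)$, we list the patterns of the trace of every record in $\Ll'$. For each pattern $P$ that occurs, we select one cheapest record of $\Ll'$ whose trace has $P$ as a pattern. The selected records form $\Ll_x$. Theorem~\ref{thm:patterns} gives $|\Ll_x|\leq(2^{13}d^2)^b$. Note that we keep the traces and forget the patterns, since a pattern need not be a minor of $G$.

It remains to check that $\Ll_x$ represents $x$. As $\Ll_x\subseteq\Ll'$, pruning does not decrease the minimum in \eqref{eq:rep}. Now let $(Q,c)\in\Ll'$ and let $\sigma$ be a topological ordering of $Q$. By Lemma~\ref{lem:cover}, $\sigma$ is a topological ordering of some pattern $P$ of $Q$. The record $(Q',c')$ selected for $P$ has $c'\leq c$. Since $P$ is a pattern of $Q'$, the same lemma shows that $\sigma$ is a topological ordering of $Q'$. So pruning does not increase the minimum either.

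\begin{proof}[Proof of Theorem~\ref{thm:main}]
At each node, Step 1 creates at most $2^b(2^{13}d^2)^{2b}$ pairs. Step 2 turns each into at most $(3d)^b$ records. Step 3 lists at most $(5d^2)^b$ patterns per record and groups equal patterns by sorting. As $b=4t+5$ and there are $\Oh(n^2)$ nodes, the total time is $(2d)^{\Oh(t)}\cdot n^{\Oh(1)}$. The optimum is the cost of the only record at the root, and an optimal set is found by following back the choices made in Step 1.

Sparsity was used only to bound the running time and the lengths of the lists. The lists satisfy \eqref{eq:rep} for every block size $d\geq1$. We may therefore run the algorithm for $d=1,\ldots,n$ in parallel, and stop when the first run finishes. The least $d$ for which $G$ is $d$-sparse is at most $n$, and is $h^{\Oh(1)}$ by Theorem~\ref{thm:KT}. This gives running time $2^{\Oh(t\log h)}\cdot n^{\Oh(1)}$ without knowledge of $h$.

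To solve \DFAS{}, subdivide every arc by a vertex of the same weight, and give each original vertex a weight larger than the total weight of all arcs. Minimum-weight feedback vertex sets of the new digraph correspond to minimum-weight feedback arc sets of $G$. The new underlying graph is a subgraph of one obtained from $G$ by gluing triangles onto edges. So it has treewidth at most $\max(t,2)$ and no $K_{\max(h,4)}$ minor, and the same bound applies.
\end{proof}

\section{Lower bound}\label{sec:lb}

In this section we prove Theorem~\ref{thm:lb} through two intermediate problems. From~\cite{Bonamy} we take two ideas: a value is encoded by the position of a vertex relative to a fixed chain, and disjunctions are enforced by gadgets that use up the whole budget. The layout in rows and columns follows~\cite{LMS}. What we add is a construction that is planar apart from the chain and spends only one vertex of each bag on each stored value.

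Put $q=2^r$ and $\Sigma=\{0,\ldots,q-1\}$. A \emph{program} has $N$ registers with values in $\Sigma$, and consists of a sequence of instructions of two kinds. A \emph{reset} gives a specified register an arbitrary new value. A \emph{test} is given by sets $S_1,\ldots,S_N\subseteq\Sigma$, and \emph{passes} if for at least one $i$ the value of register $i$ is in $S_i$. The program is \emph{feasible} if the initial values and the values after resets can be chosen so that all tests pass.

\begin{lemma}\label{lem:program}
Given a CNF formula $\phi$ with a path decomposition of its primal graph of width $p$, one can construct a program with $N=\lceil(p+1)/r\rceil+1$ registers that is feasible if and only if $\phi$ is satisfiable. The time is polynomial in $q$ and the size of the input.
\end{lemma}
\begin{proof}
We call the binary digits of the first $N-1$ registers \emph{slots}. There are at least $p+1$ of them. One test can forbid registers $i<N$ and $N$ from having a given pair of values $(\alpha,\beta)$: take $S_i=\Sigma\setminus\{\alpha\}$ and $S_N=\Sigma\setminus\{\beta\}$, and let the other sets be empty. So at most $q^2$ tests enforce any relation between these two registers.

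To \emph{refresh} a slot of register $i$, we reset register $N$ and enforce that it equals register $i$. We then reset register $i$ and enforce that it agrees with register $N$ in all other digits. This gives the slot an arbitrary value and preserves all other slots.

Now scan the bags in order. When a variable first appears, assign to it a slot not held by another variable of the current bag, and refresh this slot. The variable holds the slot until it leaves the bags. The runs that pass all tests inside the refreshes thus realize exactly the truth assignments of $\phi$. The variables of each clause form a clique, so they lie in a common bag. At that bag we add a test in which $S_i$ consists of those values of register $i$ whose slots satisfy some literal of the clause, and $S_N=\emptyset$. It passes exactly when the clause is satisfied.
\end{proof}

A \emph{threshold formula} has variables with values in $\Sigma$, and its literals are $[v\geq j]$ and $[v<j]$ for $j\in[q-1]$. It is a conjunction of clauses, each a disjunction of one, two, or three literals on distinct variables. We can use a variable as a Boolean one by writing $v$ for $[v\geq1]$ and $\neg v$ for $[v<1]$.

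\begin{lemma}\label{lem:threshold}
Given a program with $N$ registers, one can construct a threshold formula $\psi$ with a planar incidence graph that is satisfiable if and only if the program is feasible, together with a path decomposition of the primal graph of $\psi$ of width $N+\Oh(q)$. The time is polynomial in $q$ and the size of the program.
\end{lemma}
\begin{proof}
We build a grid of \emph{cells}, with one row for each register and one column for each test. Consider the cell of register $i$ and a test $(S_1,\ldots,S_N)$. It has variables $x,x'$ and a \emph{chain} of Boolean variables $u_0,u_0',u_1,u_1',\ldots,u_{q-1},u_{q-1}'$. We add the following clauses.
\begin{enumerate}[nosep,label=(\alph*)]
\item For each $j\in[q-1]$, add a copy of the formula of Lemma~\ref{lem:crossover} with fresh auxiliary variables, in which $\alpha,\beta,\alpha',\beta'$ are replaced by $[x\geq j]$, $u_{j-1}'$, $[x'\geq j]$, $u_j$, respectively.
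\item For each $j\in\Sigma\setminus S_i$, add $\neg u_j'\vee u_j$. For each $j\in S_i$, add $\neg u_j'\vee u_j\vee[x\geq j]$ if $j>0$, and add $\neg u_j'\vee u_j\vee[x'<j+1]$ if $j<q-1$.
\end{enumerate}
The clauses in (a) say that $x=x'$ and that $u_{j-1}'$ and $u_j$ have equal truth values. Given this, the clauses in (b) say that $u_j$ can be false and $u_j'$ true only if $x=j$ and $j\in S_i$.

In each column, identify the last variable of the chain of a cell with the first variable of the chain of the cell below. Add unit clauses saying that the resulting long chain starts with false and ends with true. In each row, identify the variable $x'$ of a cell with the variable $x$ of the next cell, unless the register is reset between the two tests.

In a satisfying assignment, the variables $x$ describe a run of the program. The chain of every column switches from false to true somewhere, so every test passes. Conversely, take a run that passes all tests and assign $x,x'$ accordingly. In each column choose a register $i$ whose value $j$ lies in $S_i$, and let the chain switch exactly once, between $u_j$ and $u_j'$ in that cell. By Lemma~\ref{lem:crossover}, this extends to a satisfying assignment.

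For planarity, draw each cell in a square. Place $x$ and $x'$ at the midpoints of its left and right sides. Place the chain on the vertical middle line, from the top side to the bottom side. Any two consecutive variables of the chain span a quadrilateral with $x$ and $x'$, and these quadrilaterals have disjoint interiors. Draw the $j$th crossover in the quadrilateral $x,u_{j-1}',x',u_j$. Draw the clauses from (b) in the quadrilateral $x,u_j,x',u_j'$, with the one containing $x$ to the left of the middle line and the one containing $x'$ to the right. The squares fit together into a grid. At a reset, the two variables that are not identified are moved slightly into their own squares.

Finally, order the cells column by column, each column from top to bottom. The bag of a cell consists of its own $\Oh(q)$ variables and of all variables that occur both in an earlier and in a later cell. There is at most one variable of the second kind per row, so the width is $N+\Oh(q)$.
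\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\psi$ be obtained from $\phi$ by Lemmas~\ref{lem:program} and~\ref{lem:threshold}. The digraph $G$ has a vertex for each variable of $\psi$, and a directed path $z_1\to\cdots\to z_{q-1}$ with vertex set $Z$. We call all these vertices \emph{main}. To the literal $[v\geq j]$ we associate the pair $(z_j,v)$, and to $[v<j]$ the pair $(v,z_j)$.

Consider a clause with $\ell\leq3$ literals, whose pairs are $(s_1,s_1'),\ldots,(s_\ell,s_\ell')$. For each $i\in[\ell]$ we add a \emph{small cycle} on four new vertices and two further arcs:
\[
a_i\to b_i\to a_i'\to b_i'\to a_i,\qquad s_i\to a_i,\qquad b_i\to s_i'.
\]
We also add the missing arcs of the \emph{long cycle}
\[
z_1\to a_1'\to b_1'\to a_2'\to\cdots\to a_\ell'\to b_\ell'\to z_1.
\]
The $4\ell$ new vertices form the \emph{gadget} of the clause. Let $k$ be the total number of small cycles.

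A gadget induces a chain of at most three $4$-cycles joined by single edges, which is outerplanar. In $G-Z$ it has exactly one edge to each variable of its clause, and no other edge leaves it. Three edges have only one cyclic order up to reflection, so the gadget can replace the clause in a plane drawing of the incidence graph of $\psi$. Thus $G-Z$ is planar. A model of $K_{q+4}$ in $G$ would have five branch sets avoiding $Z$, so there is none.

To obtain a path decomposition of $G$, add $Z$ to all bags of the decomposition for $\psi$. Then, for each clause, duplicate a bag containing its variables and add the gadget to the copy. The width is $N+\Oh(q)=p/r+\Oh(2^r)$.

Suppose $\psi$ is satisfiable. Choose an ordering $\prec$ of the main vertices in which $z_1\prec\cdots\prec z_{q-1}$ and every variable of value $j$ is preceded by exactly $j$ vertices of $Z$. A literal with pair $(s,s')$ is then true exactly when $s\prec s'$. In each clause choose a true literal $i$. Delete the arc $(a_i',b_i')$, and delete the arcs $(a_j,b_j)$ for $j\neq i$. This deletes $k$ arcs in total.

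We show that no directed cycle remains. In a gadget, $a_i'$ and the $a_j$ with $j\neq i$ are now sinks, while $b_i'$ and the $b_j$ with $j\neq i$ are sources. Remove all these vertices, as they lie on no cycle. The vertices $a_j',b_j'$ with $j<i$ then form a path that no arc leaves, and those with $j>i$ form a path that no arc enters. So a cycle can pass through the gadget only along $s_i\to a_i\to b_i\to s_i'$. This path leads forward in $\prec$, and so does every arc inside $Z$. Hence the deleted arcs form a directed feedback arc set.

If $G$ has a directed feedback arc set of size at most $k$, then the tails of its arcs form a directed feedback vertex set of size at most $k$.

Finally, let $X$ be a directed feedback vertex set with $|X|\leq k$. The $k$ small cycles are disjoint, so $X$ consists of exactly one vertex from each of them. Take a topological ordering of $G-X$, and give each variable the value equal to the number of vertices of $Z$ preceding it. As $z_1,\ldots,z_{q-1}$ appear in this order, a literal with pair $(s,s')$ is true exactly when $s$ precedes $s'$. In each gadget $X$ meets the long cycle, say in $a_i'$ or $b_i'$. Then $a_i,b_i\notin X$, so the path $s_i\to a_i\to b_i\to s_i'$ survives, and the $i$th literal is true. Thus $\psi$ is satisfiable.
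\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lb}]
For (i), apply Theorem~\ref{thm:lb} with the constant $r=\lfloor\log(h-4)\rfloor$. The digraph has no $K_h$ minor. The supposed algorithm would decide $\phi$ in time $(c^{1/r})^p\cdot|\phi|^{\Oh(1)}$, and $c^{1/r}<2$.

For (ii), we may assume that $p$ is large, and we take $r=\lfloor\log p-2\log\log p\rfloor$. Then $2^r\leq p/\log^2p$, so the reduction takes polynomial time and produces width $t\leq(1+o(1))\,p/\log p$. Hence $t\log t\leq(1+o(1))\,p$, and the claim follows.

For (iii), we modify the instance from (ii), after removing its isolated vertices. By repeating bags, assign to every arc its own bag containing both endpoints. This orders the arcs. Let $v$ be a main vertex with incident arcs $e_1,\ldots,e_m$, in this order. Replace $v$ by the path
\[
v_1^-\to\cdots\to v_m^-\to v_m^+\to\cdots\to v_1^+,
\]
and attach $e_i$ to $v_i^-$ if it enters $v$ and to $v_i^+$ if it leaves $v$. Gadget vertices already have degree $3$, so the maximum degree is now $3$.

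Every arc that entered $v$ can still be continued to every arc that left $v$. So a set of vertices or arcs of the small cycles meets all directed cycles of the new digraph if and only if it does so in $G$. In both digraphs every solution of size at most $k$ is such a set, and hence the instances are equivalent.

In the decomposition, replace $v$ by a pair $v_i^-,v_i^+$, starting with $i=1$. After the bag of $e_i$, for $i<m$, pass to the next pair through an extra bag that holds both pairs. If this is done for one main vertex at a time, the width is at most $2t+3=\Oh(p/\log p)$. An algorithm as in (iii) would therefore decide $\phi$ in time $2^{o(p)}\cdot|\phi|^{\Oh(1)}$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We showed that \DFVS{} and \DFAS{} can be solved in time $2^{\Oh(t\log h)}\cdot n^{\Oh(1)}$ on $K_h$-minor-free digraphs of treewidth $t$. Under pw-SETH this exponent is optimal up to a constant factor, and a minor-closed class admits an algorithm with running time $2^{\Oh(t)}\cdot n^{\Oh(1)}$ exactly when it is not the class of all graphs.

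We did not optimize constants. The base in Theorem~\ref{thm:main} is a polynomial in $h$ of fairly high degree, whereas the base in Corollary~\ref{cor:lb} is linear in $h$. Can it be reduced to $h^{1+o(1)}$? Another question concerns the solution size $k$. The algorithm of~\cite{LSX} relies on planar \DFAS{} being solvable in polynomial time, while Theorem~\ref{thm:lb} with $r=1$ shows that \DFAS{} is NP-hard on digraphs that are one vertex away from planarity. It would be interesting to know whether \DFVS{} can nevertheless be solved in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$ on every proper minor-closed class.

\begin{thebibliography}{99}

\bibitem{AST}
N.~Alon, P.~Seymour, and R.~Thomas.
\newblock A separator theorem for nonplanar graphs.
\newblock {\em J. Amer. Math. Soc.}, 3(4):801--808, 1990.

\bibitem{Bonamy}
M.~Bonamy, \L.~Kowalik, J.~Nederlof, M.~Pilipczuk, A.~Soca\l a, and M.~Wrochna.
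\newblock On Directed Feedback Vertex Set parameterized by treewidth.
\newblock In {\em WG 2018}. arXiv:1707.01470.

\bibitem{BM}
D.~Byun and A.~Matsubayashi.
\newblock A faster algorithm for fewer vertex-disjoint paths parameterized by treewidth.
\newblock arXiv:2609.29294, 2026.

\bibitem{Chen}
J.~Chen, Y.~Liu, S.~Lu, B.~O'Sullivan, and I.~Razgon.
\newblock A fixed-parameter algorithm for the directed feedback vertex set problem.
\newblock {\em J. ACM}, 55(5):21:1--21:19, 2008.

\bibitem{Book}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\newblock {\em Parameterized Algorithms}.
\newblock Springer, 2015.

\bibitem{DJGT}
R.~Diestel, T.~R. Jensen, K.~Yu. Gorbunov, and C.~Thomassen.
\newblock Highly connected sets and the excluded grid theorem.
\newblock {\em J. Comb. Theory, Ser. B}, 75(1):61--73, 1999.

\bibitem{DFT}
F.~Dorn, F.~V. Fomin, and D.~M. Thilikos.
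\newblock Catalan structures and dynamic programming in $H$-minor-free graphs.
\newblock In {\em SODA 2008}, pages 631--640.

\bibitem{DPBF}
F.~Dorn, E.~Penninkx, H.~L. Bodlaender, and F.~V. Fomin.
\newblock Efficient exact algorithms on planar graphs: Exploiting sphere cut decompositions.
\newblock {\em Algorithmica}, 58(3):790--810, 2010.

\bibitem{Klazar}
M.~Klazar.
\newblock The F\"uredi--Hajnal conjecture implies the Stanley--Wilf conjecture.
\newblock In {\em Formal Power Series and Algebraic Combinatorics}, pages 250--255. Springer, 2000.

\bibitem{Kostochka}
A.~V. Kostochka.
\newblock Lower bound of the Hadwiger number of graphs by their average degree.
\newblock {\em Combinatorica}, 4(4):307--316, 1984.

\bibitem{AfterETH}
M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
\newblock After ETH: Foundations of subexponential parameterized algorithms.
\newblock arXiv:2612.03668, 2026.

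\bibitem{Lampis}
M.~Lampis.
\newblock The Primal Pathwidth SETH.
\newblock In {\em SODA 2025}. arXiv:2403.07239.

\bibitem{LS}
A.~Leaf and P.~Seymour.
\newblock Tree-width and planar minors.
\newblock {\em J. Comb. Theory, Ser. B}, 111:38--53, 2015.

\bibitem{Lichtenstein}
D.~Lichtenstein.
\newblock Planar formulae and their uses.
\newblock {\em SIAM J. Comput.}, 11(2):329--343, 1982.

\bibitem{LMS}
D.~Lokshtanov, D.~Marx, and S.~Saurabh.
\newblock Known algorithms on graphs of bounded treewidth are probably optimal.
\newblock In {\em SODA 2011}. arXiv:1007.5450.

\bibitem{LSX}
D.~Lokshtanov, S.~Saurabh, and J.~Xue.
\newblock Single-exponential algorithms for Directed Feedback Vertex Set on planar digraphs.
\newblock arXiv:2609.32728, 2026.

\bibitem{LW}
R.~Loos and V.~Weispfenning.
\newblock Applying linear quantifier elimination.
\newblock {\em Comput. J.}, 36(5):450--462, 1993.

\bibitem{LY}
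C.~L. Lucchesi and D.~H. Younger.
\newblock A minimax theorem for directed graphs.
\newblock {\em J. London Math. Soc.}, 17:369--374, 1978.

\bibitem{MT}
U.~Manber and M.~Tompa.
\newblock The effect of number of Hamiltonian paths on the complexity of a vertex-coloring problem.
\newblock {\em SIAM J. Comput.}, 13(1):109--115, 1984.

\bibitem{ETHdead}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch.
\newblock ETH is dead, long live SH.
\newblock arXiv:2611.02650, 2026.

\bibitem{RST}
J.~Ru\'e, I.~Sau, and D.~M. Thilikos.
\newblock Dynamic programming for $H$-minor-free graphs.
\newblock In {\em COCOON 2012}, pages 86--97.

\bibitem{ST}
P.~D. Seymour and R.~Thomas.
\newblock Call routing and the ratcatcher.
\newblock {\em Combinatorica}, 14(2):217--241, 1994.

\bibitem{SX}
Z.~Sheng and M.~Xiao.
\newblock A polynomial kernel for Planar Directed Feedback Vertex Set.
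\newblock arXiv:2609.23669, 2026.

\bibitem{Thomason}
A.~Thomason.
\newblock An extremal function for contractions of graphs.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 95(2):261--265, 1984.

\end{thebibliography}

\end{document}
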